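\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Hur}{{\rm Hur}}
\newcommand{\dlog}{{\rm dlog}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Vertex algebras from the twisted sectors\\ of the chiral de Rham complex}
\end{center}
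\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ act on a smooth quasi-projective complex variety $X$.
We make the $G$-invariant cohomology of the direct sum of all twisted sectors of the chiral de Rham complex into an $\N$-graded vertex superalgebra.
For projective $X$, its degree zero subalgebra, which is also its BRST cohomology, is the Chen--Ruan cohomology ring of $[X/G]$.
The group may be nonabelian, and no Calabi--Yau condition is needed.
\end{abstract}

\section{Introduction}

The orbifold of a vertex algebra by a finite group $G$ is built in two steps.
One first finds a $g$-twisted module for each $g\in G$.
One then multiplies these twisted sectors, so that the $G$-invariants of their direct sum form a new vertex algebra.
For strongly rational vertex operator algebras the second step belongs to the theory of tensor categories, and the finiteness properties that it needs are now known for all finite groups (see \cite{M,R}).

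The $\N$-graded vertex algebras that come from vertex algebroids \cite{GMS}, and in particular the chiral de Rham complex of a variety $X$ \cite{MSV}, lie outside this theory.
Their degree zero parts contain rings of functions, and they are far from $C_2$-cofinite.
For them only the first step has been taken in general.
Li and Yamskulna \cite{LY} classified the graded simple twisted modules of the vertex algebra of a vertex algebroid by means of Lie algebroid modules supported on the fixed locus.
Frenkel and Szczesny \cite{FS2} attached to each automorphism $g\in G$ of $X$ a sheaf $\Omega^g$ of twisted modules for the chiral de Rham complex, supported on $X^g$, and studied the space
\begin{equation}\label{eH}
\cH=\Big(\bigoplus_{g\in G}H^*(X,\Omega^g)\Big)^G .
\end{equation}
They showed that its character is the orbifold elliptic genus, and they recovered the orbifold cohomology of Chen and Ruan \cite{CR} as a graded vector space.
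They did not construct a product between twisted sectors.
Such a product cannot come from a multiplication of sheaves, because the Chen--Ruan product involves Gysin maps and Euler classes, and these raise cohomological degree.
There are lattice models for toric hypersurfaces \cite{B} and a physical treatment \cite{T}, but as far as we know no vertex algebra structure on $\cH$ has been constructed for general $X$ and $G$.

In this paper we carry out the second step for the chiral de Rham complex.
For every finite group acting on a smooth quasi-projective variety, we construct an $\N$-graded vertex superalgebra structure on $\cH$ that extends the given action of the untwisted sector (Theorem \ref{tmain}).
For projective $X$, we prove that $\cH_{(0)}$ is the Chen--Ruan ring (Theorem \ref{tCR}).

The construction goes as follows.
The sheaf $\Omega^g$ consists of forms on a twisted loop space with a delta function singularity along the twisted arcs.
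When several twisted points collide, the arcs that extend over the corresponding branched cover of the disc degenerate to a smooth subscheme $Z$ of the twisted arcs, of finite codimension.
The product of the sectors lands in cohomology with supports in $Z$, and we then forget the supports.
For nonabelian $G$ the subscheme $Z$ can jump as the points move, and this is the main difficulty in proving the Jacobi identity.
We deal with it by blowing up the parameter space.

Several ingredients are borrowed.
The description of the chiral de Rham complex by delta forms on loop space is due to Kapranov and Vasserot \cite{KV}.
Branched covers were used for twist fields in \cite{DFMS}, for twisted conformal blocks in \cite{FS1}, for the Chen--Ruan product in \cite{FG}, and recently for twisted intertwining operators in \cite{D}.
Encoding a curve by a subspace of Laurent series is Krichever's construction (see \cite{SW}).

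Section 2 recalls the twisted sectors and describes their cohomology with supports.
In Section 3 we attach a multilinear map to each branched cover.
In Section 4 we prove the vertex algebra axioms and identify the degree zero subalgebra.

\section{Preliminaries}

Throughout, $X$ is a smooth quasi-projective complex variety with an action of a finite group $G$.
Set $T=|G|$ and $\zeta=e^{2\pi i/T}$.
Sheaves are taken in the Zariski topology.
We use the Koszul sign rule, and a cohomology class of degree $q$ with values in sections of parity $p$ has parity $p+q$.

We first recall from \cite{MSV} the chiral de Rham complex $\Omega$.
It is a $G$-equivariant sheaf of $\N$-graded vertex superalgebras, with a global conformal vector of central charge $0$ and an odd derivation $Q$.
Its degree zero part is the de Rham algebra $(\Omega_X^\bullet,d)$, whose sections we call {\em forms}.
A vector field $\xi$ gives an odd section $\iota_\xi$ of degree $1$, and $\iota_{f\xi}=f_{-1}\iota_\xi$.
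Given \'etale coordinates $x^j$, put
$$\phi^j=Qx^j,\qquad \psi_j=\iota_{\partial_j},\qquad \beta_j=Q\psi_j .$$
Among the forms, the $\iota_\xi$ and the $\beta_j$, all products $u_nv$ with $n\ge1$ vanish.
The products $u_0v$ are those of the Cartan calculus, with $\beta_j$ acting as the Lie derivative along $\partial_j$.

\begin{de}
Let $\Gamma\subset G$ be a subgroup.
A {\em $\Gamma$-chart} is a $\Gamma$-stable affine open set $U\subset X$ with an equivariant \'etale map $x:U\to V$ to a representation of $\Gamma$, such that $U^{\Gamma'}=x^{-1}(V^{\Gamma'})$ for all subgroups $\Gamma'\subset\Gamma$.
\end{de}

Every point of $X^\Gamma$ lies in arbitrarily small $\Gamma$-charts.

As in \cite{LY}, on a $g$-twisted module the substitution $t^{1/T}\mapsto\zeta t^{1/T}$ changes $Y(v,t)$ into $Y(g^{-1}v,t)$.
Let $J_g$ be the scheme of arcs $\gamma:\Spec\C[[t^{1/T}]]\to X$ with $\gamma(\zeta t^{1/T})=g\gamma(t^{1/T})$.
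It is affine over $X^g$, and we write $J_gU$ for the part over $U$.

In a $\Gamma$-chart with $g\in\Gamma$, let $\cL$ and $\cL^\vee$ be the spaces of Laurent polynomials in $t^{1/T}$ with this equivariance and with values in $V$ and $V^*$.
They are paired by the residue.
Write $\cL=\cL_-\oplus\cL_+$, where $\cL_+$ is the part with exponents $\ge0$.
Taking residues against the fields gives operators $\beta(v),\psi(v)$ for $v\in\cL$ and $x(\lambda),\phi(\lambda)$ for $\lambda\in\cL^\vee$, with
$$[\beta(v),x(\lambda)]=[\psi(v),\phi(\lambda)]=\lambda(v).$$
The following is the construction of \cite{FS2}, in this notation and up to the labelling $g\leftrightarrow g^{-1}$.

\begin{prop}\label{pFS}
For each $g\in G$ there is a sheaf $\Omega^g$ of $\frac1T\N$-graded $g$-twisted $\Omega$-modules, supported on $X^g$, with a compatible action of $Q$ and a global section $\1_g$ of degree $0$, such that the following hold.
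\begin{enumerate}
\item $Q\1_g=0$, and in every chart $\beta(\cL_+)\1_g=\psi(\cL_+)\1_g=0$.
\item The modes of forms generate from $\1_g$ a copy of $\Omega^\bullet(J_gU)$.
On it $Y(v,t)$ acts, for a form $v$, as the pull-back of $v$ along the universal arc.
Moreover
\begin{equation}\label{eFock}
\Omega^g(U)=S\big(\beta(\cL_-)\oplus\psi(\cL_-)\big)\otimes\Omega^\bullet(J_gU).
\end{equation}
\item The grading operator is $L_0$, and it is homotopic to zero with respect to $Q$.
The degree zero part is the de Rham complex of $X^g$.
\item Each $h\in G$ gives an isomorphism $\Omega^g\to\Omega^{hgh^{-1}}$ over $h:X\to X$, compatible with all these structures.
\end{enumerate}
\end{prop}

Set $\cH^g=H^*(X,\Omega^g)$ and define $\cH$ by (\ref{eH}).
We write $a^g$ for the components of $a\in\cH$.
An element of $\cH^g$ fixed by $g$ has integral degree, so $\cH$ is $\N$-graded.

Next we discuss supports.
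Let $A$ be a commutative $\C$-algebra.
The modes of functions generate a commutative algebra $\cO_U$ of operators on $\Omega^g(U)\otimes A$, and $\cO_U\1_g$ is the ring of functions on $J_gU\times\Spec A$.
An element of $\cO_U$ that kills $\1_g$ lowers the degree in $\beta(\cL_-)$, so it is locally nilpotent.
Hence we may localize $\Omega^g(U)\otimes A$ at functions on $J_gU\times \Spec A$.
In this way $\Omega^g\otimes A$ is the direct image of a sheaf on $J_g\times\Spec A$ that has no higher cohomology on affine open sets.

Let $Z\subset J_g\times\Spec A$ be closed.
Suppose that its complement is covered by finitely many sets $\{F_\alpha\ne0\}$, where $F_\alpha\in\cO_{U_\alpha}$.
For $\cM=\Omega^g\otimes A$, let $\cM_\alpha$ be the sheaf $U\mapsto\cM(U\cap U_\alpha)[F_\alpha^{-1}]$, and define $\cM_{\alpha\alpha'},\dots$ in the same way.
The complex of sheaves on $X$
\begin{equation}\label{eCech}
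\cM\to\bigoplus_\alpha\cM_\alpha\to\bigoplus_{\alpha<\alpha'}\cM_{\alpha\alpha'}\to\cdots
\end{equation}
represents the cohomology with supports $R\Gamma_Z\cM$.
Projection onto the first term gives the map
$$\nu:R\Gamma_Z\cM\to\cM$$
that forgets the supports.
The modes of $\Omega$ and the operators $Q$ and $L_{-1}$ act on (\ref{eCech}) by the Leibniz rule.

Suppose now that, in a chart, $Z$ is defined by a submodule $\Lambda\subset\cL_+\otimes A$ that contains all high powers of $t$ and has a free quotient of rank $r$.
Then $Z$ has $r$ linear equations $x(\lambda_1),\dots,x(\lambda_r)$, which form a regular sequence.
So $R\Gamma_Z\cM$ has a single cohomology sheaf $\cN$, in degree $r$, and we identify the two.
For functions $F_1,\dots,F_r$ that cut out $Z$ set-theoretically, put
$$[F]=\dlog F_1\cdots\dlog F_r\cdot\1_g\in\cN(U).$$
Each factor has \v Cech degree $1$ and form degree $1$, so it is even.
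If the $F_j$ generate the ideal of $Z$, then $[F]$ is the fundamental class $[Z]$, which does not depend on the generators.

\begin{lem}\label{lFock}
In this situation the following hold.
\begin{enumerate}
\item[(a)] A vector of $\cN(U)$ killed by $x(\Lambda^\perp)$, $\psi(\Lambda)$ and $Q$ is a locally constant $A$-multiple of $[Z]$.
\item[(b)] If $A=\C$, then $x(\lambda)$ is injective for $\lambda\notin\Lambda^\perp$, and $\beta(v)$ is injective for $v\notin\Lambda$.
\item[(c)] For each $p\in U^g$ whose constant arc lies in $Z$, there is an $A$-linear map $\ell_p:\cN(U)\to A$ with $\ell_pQ=0$ and $\ell_p(c[Z])=c(p)$ for locally constant $c$.
\item[(d)] If $F_1,\dots,F_r$ generate the ideal of $Z$ modulo a nilpotent ideal of $A$, then $[F]-[Z]$ is $Q$-exact.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a complement $\Lambda^c\supset\cL_-\otimes A$ of $\Lambda$ in $\cL\otimes A$.
The subscheme $Z$ is cut out by part of an \'etale coordinate system.
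Normal derivatives raise the pole order of $[Z]$, and normal contractions remove its factors $\phi(\lambda_j)$.
Together with (\ref{eFock}) this gives
\begin{equation}\label{eFockZ}
\cN(U)=S\big(\beta(\Lambda^c)\oplus\psi(\Lambda^c)\big)\otimes\Omega^\bullet(Z)\,[Z].
\end{equation}
Here $x(\Lambda^\perp)$ and $\phi(\Lambda^\perp)$ act on the first factor as partial derivatives.
The operators $\beta(\Lambda)$ and $\psi(\Lambda)$ act on the second factor as Lie derivatives and contractions.
The operator $Q$ is the sum of the Koszul differential of the first factor and the de Rham differential of the second.

A vector as in (a) is also killed by $\phi(\Lambda^\perp)$ and $\beta(\Lambda)$, so (a) follows.
For (b), look at the component of highest degree in the first factor.
For (c), take the component of degree $0$ in both factors and evaluate it at the constant arc $p$.
For (d), write $F_j=F'_j+e_j$, where the $F'_j$ generate the ideal of $Z$ and the $e_j$ have nilpotent coefficients.
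Then $[F'+se]$ is a polynomial in $s$, and its derivative is exact because
$\partial_s\dlog(F'_j+se_j)=d\big(e_j/(F'_j+se_j)\big)$.
\end{proof}

\section{Multilinear maps attached to branched covers}

In this section we attach to a branched cover of the line a multilinear map between the spaces $\cH^g$.
We begin with the covers and their rings of functions.

\begin{de}
Let $z_1,\dots,z_n\in\C$ be distinct.
A {\em marked cover} $y$ over these points consists of a subgroup $\Gamma\subset G$, a smooth connected affine $\Gamma$-Galois cover $C$ of the $t$-line that is unramified outside the $z_i$, and {\em markings} $\gamma_1,\dots,\gamma_n,\gamma_\infty$.
Here $\gamma_i$ is a lift to $C$ of the formal disc with coordinate $(t-z_i)^{1/T}$, and $\gamma_\infty$ is a lift of the punctured formal disc with coordinate $t^{-1/T}$.
\end{de}

Multiplying $(t-z_i)^{1/T}$ by $\zeta$ changes $\gamma_i$ into $g_i\gamma_i$ for some $g_i\in\Gamma$.
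Multiplying $t^{1/T}$ by $\zeta$ changes $\gamma_\infty$ into $g\gamma_\infty$ for some $g\in\Gamma$.
Let $C^\circ$ be the complement in $C$ of the points over the $z_i$.

Marked covers have no automorphisms.
By the Riemann existence theorem they form an algebraic family over a finite \'etale cover $\Hur_n$ of the configuration space (see \cite{RW}).
For $\eps\in\C^\times$, let $y_\eps$ be the marked cover obtained from $y$ by rescaling $t$ by $\eps^T$ and its $T$th roots by $\eps$.

Let $K$ be the algebra of tuples $(k_h)_{h\in\Gamma}$ of Laurent polynomials in $t^{1/T}$ with $k_{hg}(t^{1/T})=k_h(\zeta t^{1/T})$.
It has the pairing
$$\langle k,k'\rangle=|\Gamma|^{-1}\Res_t\sum_h k_hk'_h,$$
and $(V\otimes K)^\Gamma=\cL$.
For $\Sigma\subset\mathbb{R}$, let $K_\Sigma$ be the part with exponents in $\Sigma$, and put $K_+=K_{\ge0}$.
The {\em expansion} of a function $\alpha$ on $C^\circ$ is the series $(\alpha\circ h\gamma_\infty)_h$.
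It has finitely many terms with positive exponent.

We shall use the following families.
Let $B$ be a point or a smooth affine curve, and let $B^\circ=\{\pi_0\ne0\}$ be a dense open subset.
Let $y:B^\circ\to\Hur_n$ be a morphism such that the $z_i$ extend to regular functions on $B$.
Put $S=B\times\Spec\C[\eps]$ and $\pi=\eps\pi_0$.
The open set $S^\circ=\{\pi\ne0\}$ carries the family $y(b)_\eps$.

\begin{lem}\label{llattice}
There is a sequence of blow-ups $\widetilde S\to S$ at points outside $S^\circ$ with the following property.
Let $\Spec R\subset\widetilde S$ be affine and open, and put $I=\sqrt{\eps R}$.
Consider the functions $\alpha$ on $C^\circ$ over $R[1/\pi]$ whose expansions have coefficients in $R$.
Let $\A$ consist of those that are regular on $C$, and $\W$ of those for which $\alpha\,dt$ is regular on $C$.
Then these expansions converge $I$-adically, and their images $\A_N,\W_N\subset K\otimes R/I^N$ satisfy:
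\begin{enumerate}
\item[(i)] $\A_N$ and $\W_N$ are direct summands, each is the annihilator of the other, and both lie between $t^MK_+\otimes R/I^N$ and $t^{-M}K_+\otimes R/I^N$ for some $M$.
\item[(ii)] $\A_1\subset K_+\otimes R/I$.
Modulo $I$, the constant terms of all branches of an element $\alpha\in\A$ are equal to each other and to the values $\alpha(\gamma_i(0))$.
\end{enumerate}
Every function on $C^\circ$ over $R[1/\pi]$ has an $I$-adically convergent expansion after multiplication by a power of $\pi$.
\end{lem}

\begin{proof}
Let $\Spec R$ be affine and open in any such blow-up.
Let $\alpha$ be regular on $C$, with expansion coefficients $c_a$ at the exponents $a$.
We claim that if $c_a\in R$ for all $a\ge0$, then $c_a\in\eps^{-aT}R$ for all $a<0$.

Suppose first that the characteristic polynomial of $\alpha$ has coefficients in $R[t]$.
Then $\alpha$ is locally bounded over $\Spec R\times\C$.
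Locally on $\Spec R$, the branch points lie inside a circle $|t|={\rm const}\cdot|\eps|^T$.
Cauchy's estimates on this circle and on a fixed large circle, together with Riemann's extension theorem, give $c_a\in R$ for all $a$ and $c_a\in\eps^{-aT}R$ for $a<0$.

In general this applies to some $\pi^M\alpha$, so the $c_a$ have poles of bounded order.
Suppose that some $c_a$ has a pole along a prime divisor.
Clear the largest pole and reduce modulo the divisor.
We get a nonzero tuple of series with only negative exponents.
Its elementary symmetric functions are polynomials in $t$, so they vanish, which is absurd.
Thus all $c_a$ lie in $R$, the first case applies, and the claim follows.

Put $P=\prod(t-z_i)$.
If $\alpha\,dt$ is regular on $C$, so is the function $P\alpha$.
Hence if the coefficients of $\alpha$ at exponents $\ge-n$ lie in $R$, then the coefficient at any $a<-n$ lies in $\eps^{(-a-n)T}R$.
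The last assertion of the lemma follows in the same way, using powers of $P$.

Fix a large $D\ge n$ and consider the self-dual space $K_{[-1-D,D]}$.
Over $S^\circ$, take the regular functions $\alpha$, and the regular $1$-forms $\alpha\,dt$, whose expansions have exponents $\le D$.
Truncation embeds them as two subbundles of $K_{[-1-D,D]}\otimes\cO$.
By Serre duality on the compactified curve, these subbundles are each other's annihilators.
Choose $\widetilde S$ so that the resulting rational map to a Grassmannian becomes a morphism.
The subbundles then extend to mutual annihilators ${\bf A}$ and ${\bf W}$ over $\widetilde S$.
By the claim, their sections over $R$ are truncations of elements of $\A$ and $\W$.

Modulo $I$ we have ${\bf A}\subset K_{[0,D]}$ and ${\bf W}\subset K_{[-n,D]}$.
Taking annihilators gives ${\bf W}\supset K_{(-1,D]}$ and ${\bf A}\supset K_{(n-1,D]}$.
Multiplying by powers of $t$, we obtain
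$$\A_1\supset{\bf A}+K_{>D},\qquad \W_1\supset{\bf W}+K_{>D}.$$
The right sides are each other's annihilators, and $\langle\A,\W\rangle=0$ by the residue theorem.
So both inclusions are equalities.
Lifting bases and using induction on the powers of $I$ gives the first two statements of (i).
The estimates above give the lower bounds on exponents, and the other inclusions follow on taking annihilators.

It remains to prove the second statement of (ii).
At a point of $\{\eps=0\}$, the constant terms are the roots of the characteristic polynomial of $\alpha$ at $t=0$.
At nearby points of $S^\circ$, all values of $\alpha$ over a small disc around $t=0$ are close to these roots.
This disc contains all the branch points, so its preimage in $C$ is connected.
Hence the roots coincide, and the values $\alpha(\gamma_i(0))$ tend to their common value.
\end{proof}

We shrink $\Spec R$ so that the finitely generated projective modules that occur are free.
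Properties (i) and (ii) survive a base change $R\to R'$, with $I$ replaced by any ideal containing $IR'$.
By a {\em base} we mean a pair $(R,I)$ as in the lemma, or the completion of such an $R$ at a point of $\{\eps=0\}$, or its completion along a smooth curve $\{b={\rm const}\}$ that meets $S^\circ$.
In the last two cases $I$ is the maximal ideal, and in the last case the ring is $\C[[\eps]]$.

For an $R/I^N$-algebra $A$, let $\A_N(A)$ be the set of Laurent series with coefficients in $A$ that are annihilated by $\W_N$.
By (i) it is the $t$-adic closure of $\A_N\otimes A$, so it is a ring.

\begin{lem}\label{lZ}
Let $U$ be a $\Gamma$-chart, $A$ an $R/I$-algebra and $\gamma\in J_gU(A)$.
If $(f(h\gamma))_h\in\A_1(A)$ for the coordinates $f=x^j$, then this holds for all $f\in\cO(U)$, and $\gamma(0)\in U^\Gamma$.
\end{lem}

\begin{proof}
By (ii), $x(\gamma(0))\in V^\Gamma$, so $\gamma(0)\in U^\Gamma$.
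Also by (ii), $\A_1(A)$ is complete with respect to an ideal with quotient $A$.
Since $x$ is \'etale, the given point of $V(\A_1(A))$ lifts to a point of $U(\A_1(A))$ that starts at $\gamma(0)$.
By uniqueness of lifts, its branches are the arcs $h\gamma$.
\end{proof}

These arcs therefore form a closed subscheme $Z\subset J_g\times\Spec R/I$ that lies over $X^\Gamma$.
In each $\Gamma$-chart it is given by the linear subspace $(V\otimes\A_1)^\Gamma$.
Set
$$\cN_N=R\Gamma_Z(\Omega^g\otimes R/I^N),\qquad \widehat\cN=\varprojlim\cN_N .$$
Near each component of $X^\Gamma$, this is a sheaf placed in degree $r={\rm codim}\,Z$.
By Lemma \ref{lFock}(d), the class $[Z]\in\cN_N(U)$ is well defined modulo $Q$-exact vectors.

For $v\in\Omega(U)$, put ${\bf v}(t)=(Y(h^{-1}v,t))_{h\in\Gamma}$.
For a function $\alpha$ on $C^\circ$, the operator
$$\rho_\infty(v,\alpha)=\langle{\bf v},\alpha\rangle$$
acts on $\widehat\cN(U)[1/\pi]$.
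Using $\gamma_i$ and the coordinate $t-z_i$ in place of $\gamma_\infty$ and $t$, we get operators $\rho_i(v,\alpha)$ on $\Omega^{g_i}(U)\otimes R[1/\pi]$.
All these operators depend only on the $\Gamma$-average of $v\otimes\alpha$.

\begin{prop}\label{pdelta}
There is a unique $\delta\in\widehat\cN(U)$ such that $Q\delta=0$, such that $\delta-[Z]$ is $Q$-exact modulo each $I^N$, and such that
\begin{equation}\label{evac}
\rho_\infty(v,\W)\delta=0,\qquad\rho_\infty(\iota_\xi,\A)\delta=0
\end{equation}
for all forms $v$ and all vector fields $\xi$.
In particular $\delta$ does not depend on the coordinates.
\end{prop}

\begin{proof}
By uniqueness it is enough to work over $A=R/I^N$.
Put $\Lambda=(V\otimes\A_N)^\Gamma$.
Choose a lift $\Lambda^0\subset\cL_+\otimes A$ of $(V\otimes\A_1)^\Gamma$ that contains $V^\Gamma$ and all high powers of $t$.
Let $Z^0$ be the corresponding subscheme, and $\Lambda^c$ a complement as in (\ref{eFockZ}).
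By Lemma \ref{llattice}(i), $\Lambda$ is the graph of a map $a:\Lambda^0\to I\Lambda^c$ of finite rank.
Extend $a$ by zero on $\Lambda^c$, write $a=\sum v_j\otimes\lambda_j$, and put
$$\kappa=\Big[Q,\sum_j\psi(v_j)x(\lambda_j)\Big].$$
Then $\kappa$ is nilpotent and $a^2=0$.
Moreover $[\kappa,x(\lambda)]=x(\lambda\circ a)$ and $[\kappa,\psi(v)]=-\psi(av)$.
Hence
$$\delta=e^{-\kappa}[Z^0]$$
is killed by $Q$, $x(\Lambda^\perp)$ and $\psi(\Lambda)$, and $\delta-[Z^0]$ is $Q$-exact.
If $\delta'$ also has these properties, then Lemma \ref{lFock}(a) and (c), applied to $e^\kappa\delta'$, give $\delta'=\delta$.

It remains to pass from coordinates to arbitrary sections in (\ref{evac}).
Let $A'=\cO_U/{\rm Ann}\,\delta$.
The series ${\bf f}(t)$, for $f\in\cO(U)$, define a point of $U$ with values in Laurent series over $A'$.
Its coordinates lie in $\A_N(A')$.
Let $\mathfrak{j}\subset A'$ be generated by $I$ and by the operators whose class vanishes on $Z^0$.
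These operators lower the degree in the first factor of (\ref{eFockZ}), so $\mathfrak{j}$ is nilpotent.
Modulo $\mathfrak{j}$ our point is an arc in $Z$, so it lies in $U(\A_1(A'/\mathfrak{j}))$.
As $x$ is \'etale, this arc lifts to a point of $U(\A_N(A'))$ with the given coordinates.
By uniqueness of lifts, that point is ours.
This proves (\ref{evac}) for functions.

Applying $Q$ gives (\ref{evac}) for the forms $df$.
The fields of forms commute with each other, and those of functions commute with the $\psi_j$.
The field of a product of commuting fields is the product of the fields.
Since $\A$ is a ring and $\W$ is an $\A$-module, (\ref{evac}) follows for all forms and for all $\iota_\xi=\sum f^j_{-1}\psi_j$.
\end{proof}

Set $\cM(U)=\bigotimes_i\Omega^{g_i}(U)\otimes R[1/\pi]$ and $\1=\bigotimes_i\1_{g_i}$.
A linear map $\Phi$ on $\cM(U)$ satisfies the {\em Ward identity} for $v\in\Omega(U)$ if
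\begin{equation}\label{eWard}
\Phi\circ\sum_i\rho_i(v,\alpha)=\rho_\infty(v,\alpha)\circ\Phi
\end{equation}
for all functions $\alpha$ on $C^\circ$.

\begin{prop}\label{pPhi}
There is a unique $R[1/\pi]$-linear map $\Phi:\cM(U)\to\widehat\cN(U)[1/\pi]$ that sends $\1$ to $\delta$, commutes with $Q$, and satisfies the Ward identities for all forms and all $\iota_\xi$.
\end{prop}

\begin{proof}
Let $E$ be the span of the forms, the $\psi_j$ and the $\beta_j$.
It is a Lie superalgebra under $[u,v]=u_0v$, and it is stable under $Q$.
The current algebra $\g=(E\otimes\cO(C^\circ))^\Gamma$ acts on $\cM(U)$ by $\sum\rho_i$ and on $\widehat\cN(U)[1/\pi]$ by $\rho_\infty$.
Let $\g_+$ be the subalgebra in which forms are tensored with $\W[1/\pi]$, and the $\psi_j,\beta_j$ with $\A[1/\pi]$.
It kills both $\1$ and $\delta$.

Since $C$ is affine, $\g/\g_+$ is the sum of the spaces of principal parts at the $n$ markings.
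By (\ref{eFock}) and the Poincar\'e--Birkhoff--Witt theorem, $\1$ generates $\cM(U)$ under $\g$.
This gives uniqueness.
It also shows that $\cM(U)$ is the quotient of the module induced from the trivial $\g_+$-module by the relations defining the algebras $\Omega^\bullet(J_{g_i}U)$.
These relations say that at each marking the Taylor series of $1$ is $1$, and the Taylor series of a product of forms is the product of their Taylor series.

We check these relations on $\delta$.
By (\ref{evac}), for a form $v$ the series ${\bf v}(t)\delta$ lies, modulo each $I^N$, in the closure of $\A_N\otimes\cN_N(U)$.
By the residue theorem, each Taylor coefficient at $\gamma_i$ of an element $e\in\A$ equals $\langle e,\alpha\rangle$, for a function $\alpha$ with a suitable principal part at $\gamma_i(0)$.
So the corresponding vectors $\rho_\infty(v,\alpha)\delta$ are the Taylor coefficients of ${\bf v}(t)\delta$.
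Taylor expansion is a ring homomorphism and the modes of forms commute, so the relations hold.
Thus there is a $\g$-homomorphism $\Phi$ with $\Phi(\1)=\delta$.
It commutes with $Q$, because $\g$ is $Q$-stable and $Q\delta=0$.

Now let $\xi=\sum f^j\partial_j$.
The series $\boldsymbol{\psi}_j(t)\delta$ lies in the closure of $\W_N\otimes\cN_N(U)$, and Taylor expansion respects the $\A$-module structure of $\W$.
The same argument therefore gives (\ref{eWard}) for $\iota_\xi$ on the vector $\1$.
The bracket of $\iota_\xi$ with an element of $E$ is the sum of a form and some $\iota_{\xi'}$.
By induction on the number of elements of $\g$ applied to $\1$, (\ref{eWard}) holds for all $\iota_\xi$ on all of $\cM(U)$.
\end{proof}

By uniqueness, the maps $\Phi$ glue to a morphism of sheaves on $X^\Gamma$.
We restrict classes to $X^\Gamma$, take their cup product, apply $\Phi$, and forget the supports.
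This gives an even multilinear map
\begin{equation}\label{eYR}
Y_R=\nu\circ\Phi:\ \cH^{g_1}\otimes\cdots\otimes\cH^{g_n}\to
\Big(\varprojlim\cH^g\otimes R/I^N\Big)[1/\pi].
\end{equation}
Here we have used that cohomology on the noetherian space $X^\Gamma$ commutes with inverting $\pi$.
The map $Y_R$ commutes with $Q$.
It is compatible with change of base, because the complexes (\ref{eCech}) are, and because $\delta$ and $\Phi$ are unique.

\section{The orbifold vertex algebra}

For a single marked cover $y$, take $B$ to be a point.
Then (\ref{eYR}) is a map $Y_y$ with values in $\cH^g((\eps))$.
The substitution $\eps\mapsto\lambda\eps$ is intertwined by $\lambda^{TL_0}$.
By uniqueness, the coefficient of $\eps^k$ in $\delta$ has degree $k/T$, and the coefficient of $\eps^k$ in $Y_y(a_1,\dots,a_n)$ has degree $\sum\deg a_i+k/T$.
We may therefore set $\eps=1$.
This gives an element $F_y(a_1,\dots,a_n)$ of the product of the graded pieces of $\cH^g$.

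\begin{de}
For $a_1,\dots,a_n\in\cH$ and distinct $z_1,\dots,z_n\in\C$, set
$$F(a_1,z_1;\dots;a_n,z_n)=\sum_y|\Gamma|^{-n}F_y(a_1^{g_1},\dots,a_n^{g_n}),$$
where $y$ runs over all marked covers over $(z_1,\dots,z_n)$.
Set
$$Y(a,z)b=F(a,z;b,0).$$
\end{de}

Replacing $\gamma_i$ by $h\gamma_i$ has the effect of the isomorphism $h$ of Proposition \ref{pFS} on the $i$th argument.
As $a_i$ is invariant, the $|\Gamma|^n$ choices of $\gamma_1,\dots,\gamma_n$ all give the same term.

For real $z_1>\dots>z_n$, we choose these markings by continuing $\gamma_\infty$ from $+\infty$ through the lower half plane, taking roots that are positive just to the right of each $z_i$.
Then $F$ is a sum over $(g_1,\dots,g_n)\in G^n$, with one term for each tuple.
In that term $\Gamma=\langle g_1,\dots,g_n\rangle$ and $g=g_1\cdots g_n$.

By transport of structure, $F$ is $G$-invariant, and it is supersymmetric in the pairs $(a_i,z_i)$.
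Its component of degree $m$ is homogeneous of degree $m-\sum\deg a_i$ in the $z_i$.
In particular $Y(a,z)b\in\cH((z))$.
Let $\1_e\in\cH$ be the vacuum of the untwisted sector.

\begin{lem}\label{lbasic}
\begin{enumerate}
\item[(a)] $F(a,0)=a$, and an argument equal to $\1_e$ may be omitted from $F$.
\item[(b)] $F(a_1,z_1+c;\dots;a_n,z_n+c)=e^{cL_{-1}}F(a_1,z_1;\dots;a_n,z_n)$.
\item[(c)] For $a\in(\cH^e)^G$, the field $Y(a,z)$ is given by the twisted module structures on the $\cH^g$.
\end{enumerate}
\end{lem}

\begin{proof}
For the cover branched only at $0$ we have $\A_N=K_+\otimes R/I^N$, $Z=J_g$ and $\delta=\1_g$.
The identity map satisfies the Ward identities, so $F(a,0)=a$.
If $g_1=e$, then $v\otimes w\mapsto Y(v,z)w$ satisfies them by the twisted Jacobi identity.
This gives (c).

A marking at an unramified point does not change $\A$, $\W$ or $\delta$.
The vacuum is killed by the test functions that are regular at that point.
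Uniqueness of $\Phi$ gives the rest of (a).

Translation by $\eps^Tc$ is the identity modulo $\eps$, so it does not change $Z$.
The map $e^{\eps^TcL_{-1}}\Phi$ satisfies the Ward identities of the translated family.
By the proof of Proposition \ref{pdelta}, its value on $\1$ is a multiple of the vector $\delta$ of that family.
Both vectors are homogeneous and have constant term $[Z]$, so they are equal.
Since $L_{-1}$ commutes with $\nu$, this proves (b).
\end{proof}

The main point is the following.

\begin{prop}\label{pfact}
For homogeneous $a,b,c\in\cH$ there is an integer $M$ such that, for every linear functional $\theta$ on a graded piece of $\cH$,
$$(z_1-z_2)^M\,\theta F(a,z_1;b,z_2;c,0)$$
is a Laurent polynomial in $z_1,z_2$.
The expansion of $\theta F(a,z_1;b,z_2;c,0)$ in the domain $|z_1|>|z_2|$ is $\theta\,Y(a,z_1)Y(b,z_2)c$.
\end{prop}

\begin{proof}
{\em Step 1: regularity.}
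Consider the marked covers over $(1,u,0)$, where $u=\eta^T\ne0,1$.
They form a finite \'etale cover of an open part of the $\eta$-line.
Let $B^\circ$ be one of its components, let $B$ be the normalization of the $\eta$-line in $B^\circ$, and put $\pi_0=u(1-u)$.
On $S=B\times\Spec\C[\eps]$ we have $z_1=\eps^T$ and $z_2=(\eps\eta)^T$.

Cover $\widetilde S$ by finitely many bases $\Spec R$.
The elements $Y_R(a^{g_1},b^{g_2},c^{g_3})$ agree on overlaps, and a single power $\pi^M$ clears their denominators.
After applying $\theta$ they give a function on the formal completion of $\widetilde S$ along $\eps=0$.
By the theorem on formal functions \cite[III.11.1]{H}, we obtain an element
\begin{equation}\label{eglobal}
f\in\pi^{-M}\cO(B)[[\eps]],
\end{equation}
where $M$ does not depend on $\theta$.
For $b_0\in B^\circ$, restrict to the strict transform of $\{b=b_0\}$.
This shows that $f(b_0)=\theta Y_{y(b_0)}(a^{g_1},b^{g_2},c^{g_3})$.

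Summing over the covers, we find that $\theta F(a,1;b,u;c,0)$ is regular for $u\ne0,1$, with poles of order at most $M$ at $0$ and $1$.
By homogeneity and the symmetry of $F$, it is also meromorphic at $\infty$.
This proves the first assertion.

Now fix $(g_1,g_2,g_3)$, and put $g'=g_2g_3$ and $g=g_1g'$.
For $0<u<1$ we have the cover $y$ with the markings chosen above.
It tends to a point $b_0\in B$ as $\eta\to0$.
Let $\sigma$ be a local parameter at $b_0$.

Let $y_1$ be the cover for $(g_1,g')$ over $(z_1,0)$, and $y_2$ the cover for $(g_2,g_3)$ over $(z_2,0)$.
We give the objects attached to them the subscripts $1$ and $2$.
The marked component of $C$ over $|t|>|z_2|$ is the part of $C_1$ over that region.
Likewise the marked component over $|t|<|z_1|$ is the part of $C_2$ over that region.
It suffices to prove that the image of $f$ in $\C((\eps))((\sigma))$ is
\begin{equation}\label{eiter}
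\theta\,Y_{y_1}\big(a^{g_1},Y_{y_2}(b^{g_2},c^{g_3})\big).
\end{equation}

The strict transform of $\{b=b_0\}$ meets $\{\eps=0\}$ at one point of $\widetilde S$.
Since $\widetilde S$ is obtained by blowing up points, the completed local ring there is
$$R=\C[[\eps,\sigma/\eps^k]]\subset\C((\eps))((\sigma))$$
for some $k\ge0$.
From now on $Z$, $\delta$ and $\Phi$ refer to this base.
The image of $f$ is then $\theta Y_R(a^{g_1},b^{g_2},c^{g_3})$.

\medskip
{\em Step 2: comparison in a chart.}
Let $U$ be a $\Gamma$-chart.
We identify $Z$, $Z_1$ and $Z_2$ with their linear subspaces, and put $r_2={\rm codim}\,Z_2$.
We first extend $\Phi_1$ so that it accepts the values of $\Phi_2$ as its second argument.

Consider the elements $\lambda\in(V^*\otimes\cO(C_1^\circ))^{\Gamma_1}$, over $\C((\eps))$, such that $\lambda\,dt$ is regular over $z_1$ and the principal part of $\lambda$ at $0$ annihilates $Z_2$.
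Modulo those for which $\lambda\,dt$ is regular everywhere, they form a space of dimension $r_2$.
Those whose expansions have coefficients in $\C[[\eps]]$ form, modulo the regular ones, a free $\C[[\eps]]$-module of rank $r_2$.
Indeed, a nonzero class pairs nontrivially with some regular $V$-valued function, so it is not infinitely divisible by $\eps$.

Choose a basis $\lambda_1,\dots,\lambda_{r_2}$ of this module.
The reductions $\bar\lambda_j$ modulo $\eps$ are linearly independent on $Z_1$.
Otherwise, by Lemma \ref{llattice}(i), some nontrivial $\C$-linear combination of the $\lambda_j$ would be divisible by $\eps$ modulo regular elements.
Let $Z'\subset Z_1$ be the common zero locus of the $\bar\lambda_j$, and put
$$\cN'=R\Gamma_{Z'}\Omega^g=R\Gamma_{Z'}(R\Gamma_{Z_1}\Omega^g).$$

The map $\Phi_1$ intertwines the operators $x(\lambda_j)$ on its source and its target.
On the source they are, up to locally nilpotent operators, a system of equations of $Z_2$ acting on the second factor.
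On the target we have $x(\lambda_j)\equiv x(\bar\lambda_j)$ modulo $\eps$.
So $x(\lambda_j)$ is invertible on Laurent series in $\eps$ once $x(\bar\lambda_j)$ has been inverted.
Therefore $\Phi_1$ extends to a map between the complexes (\ref{eCech}) for these operators.
On cohomology we obtain
$$\Phi_1':\ \Omega^{g_1}(U)\otimes R\Gamma_{Z_2}\Omega^{g'}(U)\to\cN'(U)((\eps)).$$
This map still commutes with $Q$ and satisfies the Ward identities of $y_1$.
Put
$$\Psi=\Phi_1'\circ(1\otimes\Phi_2),$$
which has values in $\cN'(U)((\eps))((\sigma))$.

We claim that $\Psi$ satisfies the Ward identities of $y$.
Let $\alpha$ be a function on $C^\circ$ over $B^\circ$.
Expand it in powers of $\sigma$ with $t/z_1$ fixed.
The coefficients are holomorphic on $C_1^\circ$ and of moderate growth, so they are regular functions on $C_1^\circ$.
Expanding instead with $t/z_2$ fixed gives regular functions on $C_2^\circ$.
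On the annulus $|z_2|<|t|<|z_1|$, both expansions are rearrangements of the double Laurent series of $\alpha$.
Apply (\ref{eWard}) for $\Phi_1'$ to the terms of the first expansion, and (\ref{eWard}) for $\Phi_2$ to the terms of the second.
On given vectors, and modulo a given power of $\sigma$, only finitely many terms act nontrivially.
The contributions of the annulus cancel, and what remains is (\ref{eWard}) for $\Psi$.

Put $\delta'=\Psi(\1)$.
Modulo $Q$-exact vectors, $\delta_2$ equals $[Z_2]$.
Also $\1_{g_1}\otimes[Z_2]=\prod_j\dlog x(\lambda_j)\,(\1_{g_1}\otimes\1_{g'})$.
Hence, modulo $Q$-exact vectors,
$$\delta'\equiv\prod_j\dlog x(\lambda_j)\,\delta_1\equiv\prod_j\dlog x(\lambda_j)\,[Z_1]\equiv[Z'],$$
where the last step is Lemma \ref{lFock}(d).
So $\ell_p(\delta')=1$ for all $p\in U^\Gamma$.
In particular $\delta'\ne0$.

Order the monomials first by the power of $\sigma$ and then by the power of $\eps$.
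The Ward identities show that $\delta'$ satisfies (\ref{evac}).
So its leading coefficient is a nonzero vector of $\cN'(U)$ killed by $x(Z^\perp)$ and by $\beta(Z)$.
Lemma \ref{lFock}(b) gives $Z'=Z$.

If $\delta'\ne\delta$, the leading coefficient of $\delta'-\delta$ is killed by $x(Z^\perp)$, $\psi(Z)$, $Q$ and every $\ell_p$.
This contradicts Lemma \ref{lFock}(a) and (c).
Thus $\delta'=\delta$.
Since $\1$ generates $\cM(U)$, we conclude that $\Psi=\Phi$.

\medskip
{\em Step 3: forgetting the supports.}
Cover $X^{\Gamma_1}$ by finitely many open sets of two kinds.
Near $X^\Gamma$ use $\Gamma$-charts, each with its operators $x(\lambda_j)$ from Step 2.
A point of $X^{\Gamma_1}\setminus X^\Gamma$ is not in $X^{\Gamma_2}$.
Near such a point use a $\Gamma_1$-chart disjoint from $X^{\Gamma_2}$, with the operator $1$.

On the source of $\Phi_1$, this family defines a complex (\ref{eCech}) that represents the restriction to $X^{\Gamma_1}$ of $\Omega^{g_1}\otimes R\Gamma_{Z_2}\Omega^{g'}$, with scalars extended to $\C((\eps))$.
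Since $Z'=Z$ in every $\Gamma$-chart, the reductions of the operators define on $R\Gamma_{Z_1}\Omega^g$ a complex that represents $R\Gamma_Z\Omega^g$.
As in Step 2, $\Phi_1$ extends to a map from the first complex to Laurent series in the second.
This map commutes with the projections onto the first terms, and it induces $\Phi_1'$ on cohomology sheaves.
Therefore
$$Y_{y_1}(a^{g_1},\nu w)=\nu\,\Phi_1'(a^{g_1}\cup w)\qquad\mbox{for }w\in H^*(X,R\Gamma_{Z_2}\Omega^{g'}).$$
Apply this to each coefficient of $\Phi_2(b^{g_2}\cup c^{g_3})$.
By Step 2, the expression (\ref{eiter}) equals $\theta\,\nu\Phi(a^{g_1}\cup b^{g_2}\cup c^{g_3})$, which is the image of $f$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let a finite group $G$ act on a smooth quasi-projective complex variety $X$.
Then $(\cH,Y,\1_e)$ is an $\N$-graded vertex superalgebra, and $Q$ is a derivation of it.
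It contains $H^*(X,\Omega)^G$ as a subalgebra, which acts through the twisted module structures on the $\Omega^g$.
In particular, $\cH$ is conformal of central charge $0$.
\end{thm}

\begin{proof}
We omit Koszul signs.
Lemma \ref{lbasic} and the symmetry of $F$ give
$$Y(\1_e,z)=1,\qquad Y(a,z)\1_e=e^{zL_{-1}}a,\qquad Y(a,z)b=e^{zL_{-1}}Y(b,-z)a .$$
Proposition \ref{pfact} with $c=\1_e$, together with Lemma \ref{lbasic}, gives
$$Y(a,z_1)e^{z_2L_{-1}}b=e^{z_2L_{-1}}Y(a,z_1-z_2)b .$$
For any $a,b,c$, Proposition \ref{pfact} and the symmetry of $F$ give, for large $M$,
\begin{equation}\label{ecomm}
(z_1-z_2)^M\,[Y(a,z_1),Y(b,z_2)]\,c=0 .
\end{equation}
Using (\ref{ecomm}) for the triple $(a,c,b)$, we find for large $M$ that
\begin{eqnarray*}
(z_0+z_2)^MY(a,z_0+z_2)Y(b,z_2)c
&=&(z_0+z_2)^Me^{z_2L_{-1}}Y(a,z_0)Y(c,-z_2)b\\
&=&(z_0+z_2)^Me^{z_2L_{-1}}Y(c,-z_2)Y(a,z_0)b\\
&=&(z_0+z_2)^MY(Y(a,z_0)b,z_2)c .
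\end{eqnarray*}
So weak commutativity and weak associativity hold for the triple $(a,b,c)$.
They imply the Jacobi identity for this triple, by the usual argument \cite[Section 3.4]{LL}, which involves no other vectors.
The maps (\ref{eYR}) commute with $Q$, so $Q$ is a derivation.
The remaining statements are Lemma \ref{lbasic}(c).
\end{proof}

Finally we identify the commutative algebra $\cH_{(0)}$.
Let $X$ be projective.
For $g_1,g_2\in G$ put $\Gamma=\langle g_1,g_2\rangle$, and let $j:X^\Gamma\to X^{g_1g_2}$ be the inclusion.
Let $\bar C$ be the smooth compactification of the cover for $(g_1,g_2)$, and put
$${\rm Ob}=\big(TX|_{X^\Gamma}\otimes H^1(\bar C,\cO)\big)^\Gamma .$$
By Fantechi and G\"ottsche \cite{FG}, the Chen--Ruan ring of $[X/G]$ is the invariant part of $\bigoplus_gH^*(X^g,\C)$ with the product
\begin{equation}\label{eFG}
a^{g_1}*b^{g_2}=j_*\big(a^{g_1}|_{X^\Gamma}\cup b^{g_2}|_{X^\Gamma}\cup c_{\rm top}({\rm Ob})\big).
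\end{equation}
We identify $H^*(X^g,\C)$ with $H^*(X^g,\Omega^\bullet)$ by the Hodge decomposition, with the usual normalization of Gysin maps and Chern classes.

\begin{thm}\label{tCR}
Let $X$ be projective.
Then the graded pieces of $\cH$ are finite-dimensional, and $\cH_{(0)}$ with the product $a_{-1}b$ is the Chen--Ruan ring of $[X/G]$.
The inclusion of $\cH_{(0)}$ induces an isomorphism of this ring with the cohomology of $(\cH,Q)$.
\end{thm}

\begin{proof}
By (\ref{eFock}), each graded piece of $\Omega^g$ has a finite filtration with coherent quotients.
This gives the first statement.
By Proposition \ref{pFS}(3), $Q$ is acyclic in positive degrees, and $\cH^g_{(0)}=H^*(X^g,\Omega^\bullet)$.
On this space $Q$ is induced by $d$, so it vanishes.
It remains to compute the product.

Put $g=g_1g_2$.
Let $a$ and $b$ be local forms on $X^{g_1}$ and $X^{g_2}$, extended to a $\Gamma$-chart.
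By the proof of Proposition \ref{pPhi}, $\Phi(a\otimes b)$ is obtained from $\delta$ by applying the value of ${\bf a}(t)$ at $\gamma_1(0)$ and the value of ${\bf b}(t)$ at $\gamma_2(0)$.
By Lemma \ref{llattice}(ii), the constant term in $\eps$ is
$$q^*(a|_{X^\Gamma}\wedge b|_{X^\Gamma})\,[Z],$$
where $q:Z\to X^\Gamma$ is the projection.
So on cohomology the product is $q^*$ followed by the Gysin map of $Z\subset J_g$.
The result has degree $0$, so it is determined by its restriction to the constant arcs $X^g\subset J_g$.

The subscheme $Z$ comes from a smooth subvariety of a finite jet scheme, and it meets $X^g$ in $X^\Gamma$.
We apply the excess intersection formula (cf.\ \cite[Section 6.3]{F}).
Its topological form is enough here, because $X^g$ and $X^\Gamma$ are projective and all maps respect the Hodge filtrations.
It gives (\ref{eFG}), with ${\rm Ob}$ replaced by
$$N_{Z/J_g}|_{X^\Gamma}\big/N_{X^\Gamma/X^g}=\big(TX|_{X^\Gamma}\otimes K_+/(\A_1+K_{\{0\}})\big)^\Gamma .$$

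Let $D_\infty\subset\bar C$ be the reduced fibre at infinity.
Principal parts at infinity modulo global functions compute $H^1(\bar C,\cO(-D_\infty))$.
The type of a representation of $\Gamma$ does not change in the limit $\eps\to0$, so
$$K_+/\A_1\cong H^1(\bar C,\cO(-D_\infty))$$
as $\Gamma$-modules.
The exact sequence
$$0\to\C\to K_{\{0\}}\to H^1(\bar C,\cO(-D_\infty))\to H^1(\bar C,\cO)\to0,$$
together with $\A_1\cap K_{\{0\}}=\C$, gives $K_+/(\A_1+K_{\{0\}})\cong H^1(\bar C,\cO)$.
So the excess bundle is ${\rm Ob}$.
\end{proof}

\begin{rem}
For trivial $G$, Theorem \ref{tmain} gives back the vertex superalgebra $H^*(X,\Omega)$ of \cite{MSV}.
If $X$ is a point, $\cH$ is the centre of the group algebra of $G$.
For projective $X$, the orbifold elliptic genus is, by \cite{FS2}, the character of the vertex superalgebra $\cH$, and $\cH_{(1)}$ is a vertex superalgebroid over the Chen--Ruan ring.
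Our proof uses the differential $Q$ to normalize $\delta$.
It therefore does not cover purely even sheaves of chiral differential operators.
\end{rem}

\end{document}
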